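\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3cm,top=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\clos}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\title[Length functions, stability, and total minimality]{Length functions, weak almost periodicity, and a short proof of total minimality}
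\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben Yaacov and Tsankov that a Roelcke precompact Polish group is totally minimal if all of its Roelcke uniformly continuous functions are weakly almost periodic. This covers the automorphism groups of stable $\aleph_0$-categorical structures, both classical and metric. The proof applies weak almost periodicity to the infimal convolution of two length functions. It uses neither compactifications nor semigroup theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with an open mapping theorem for groups that come from model theory. A separable structure is \emph{$\aleph_0$-categorical} if its theory has no other separable model up to isomorphism. Examples are a countably infinite set, the unit ball of $\ell^2$, and the measure algebra of the unit interval. The automorphism group of such a structure is Polish, and many properties of the theory can be read off from it. The following notions are the ones we need.

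\begin{dfn}
Let $G$ be a topological group.
\begin{enumerate}
\item $G$ is \emph{Roelcke precompact} if, for each neighbourhood $U$ of $1$, finitely many sets of the form $UtU$ cover $G$.
\item A function $f \colon G \to \R$ is \emph{Roelcke uniformly continuous} if for each $\eps > 0$ there is a neighbourhood $U$ of $1$ such that $|f(ugu') - f(g)| \leq \eps$ for all $g \in G$ and $u, u' \in U$.
\item A function $f$ in the Banach space $C_b(G)$ of bounded continuous functions is \emph{weakly almost periodic} (WAP) if its translates $(g \cdot f)(x) = f(g^{-1}x)$ form a relatively weakly compact subset of $C_b(G)$.
\item $G$ is \emph{totally minimal} if all continuous homomorphisms from $G$ onto Hausdorff topological groups are open.
\end{enumerate}
\end{dfn}

Total minimality was proved for the infinite symmetric group by Gaughan~\cite{Ga}, for the unitary group by Stoyanov~\cite{St}, and for the automorphism group of the measure algebra by Glasner~\cite{Gl}. Ben Yaacov and Tsankov~\cite{BT} found a common generalization of these results, and our purpose is to give a simpler proof of it (cf.\ Theorem~\ref{th:minimal} and Proposition~\ref{p:stable}).

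\begin{thm}[Ben Yaacov--Tsankov]
\label{th:I:main}
A topological group $G$ is totally minimal if it satisfies either of the following conditions:
\begin{enumerate}
\item $G$ is Polish and Roelcke precompact, and all Roelcke uniformly continuous functions on $G$ are WAP;
\item $G$ is the automorphism group of a stable $\aleph_0$-categorical structure.
\end{enumerate}
\end{thm}

It is also shown in \cite{BT} that the two conditions describe the same class of groups. We need only the implication from (ii) to (i), and we include its proof.

The argument in \cite{BT} develops a method of Ruppert~\cite{Ru90} and Uspenskij~\cite{Us}. It takes place in the WAP compactification $W(G)$, a compact semitopological semigroup. Using a joint continuity theorem and the structure of idempotents and maximal subgroups, the quotients of $G$ are matched, up to compact kernels, with the central idempotents $e \in W(G)$. An amalgamation lemma in the Roelcke compactification and a category argument then show that $G$ maps onto the maximal group at $e$. We know of no other proof of the full theorem. More elementary methods have been found for certain classes of countable structures \cite{GN,NGMP}, including unstable ones, but as is pointed out in \cite{GN}, the methods of that paper do not recover Theorem~\ref{th:I:main} even for classical structures.

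We follow instead the pattern of Banach's open mapping theorem: first show that the closure of the image of a neighbourhood is a neighbourhood, then remove the closure by completeness. The new part is the first step, Proposition~\ref{p:almost-open}. Given a length function $\ell$ for the topology of $G$ and a length function $\lambda$ for a coarser group topology, consider
\[
f(g) = \inf \{ \ell(u) + \lambda(v) : uv = g \}.
\]
By construction, $f$ changes little when $g$ is multiplied on the right by an element that is small in the coarser topology. Weak almost periodicity gives the same on the left, and Roelcke precompactness turns this into the required statement.

The two other ingredients are classical. Lemma~\ref{l:uniform} is a form of the fact that WAP functions are uniformly continuous \cite[Chapter~III]{Ru84}, proved by the familiar category argument on a weakly compact set (see Namioka~\cite{Na} and Megrelishvili~\cite{Me}). Lemma~\ref{l:open} is the open mapping theorem for almost open homomorphisms (see Brown~\cite{Br} and Byczkowski--Pol~\cite{BP}). We prove both in full. In case (i), the only results we quote are the theorems of Baire, Hahn--Banach, and Birkhoff--Kakutani.

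The paper has three further sections. Section~\ref{sec:coarser} compares the topology of $G$ with a coarser one. Section~\ref{sec:minimality} completes the proof of case (i). Section~\ref{sec:model} reduces case (ii) to case (i).

\section{WAP functions and coarser group topologies}
\label{sec:coarser}

Throughout this section, $G$ is a separable topological group and $\sigma$ is a coarser group topology on $G$, not necessarily Hausdorff. Topological terms refer to the original topology unless $\sigma$ is mentioned, and $\clos_\sigma$ denotes $\sigma$-closure.

\begin{lem}
\label{l:uniform}
Let $f \colon G \to \R$ be Roelcke uniformly continuous, WAP, and $\sigma$-continuous. For each $\eps > 0$, there is a $\sigma$-neighbourhood $W$ of $1$ such that
\[
|f(wx) - f(x)| \leq \eps \quad \text{for all } w \in W,\ x \in G.
\]
\end{lem}
\begin{proof}
Let $X$ be the weak closure of $G \cdot f$ in $C_b(G)$, a weakly compact set. The map $g \mapsto g \cdot f$ is norm-continuous, so the closed linear span of $G \cdot f$ is norm-separable. This span is weakly closed and hence contains $X$. Thus $X$ is covered by countably many closed balls of radius $\eps/2$. These balls are weakly closed, so Baire's theorem gives a non-empty, relatively weakly open set $O \sub X$ of norm diameter at most $\eps$. Choose $g_0 \in G$ with $g_0 \cdot f \in O$.

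By compactness, the weak topology on $X$ agrees with the coarser Hausdorff topology of pointwise convergence. As $g \mapsto f(g^{-1}x)$ is $\sigma$-continuous for each $x$, the set $W = \{w : g_0 w \cdot f \in O\}$ is a $\sigma$-open neighbourhood of $1$. For $w \in W$,
\[
\sup_x |f(x) - f(wx)| = \|w \cdot f - f\|_\infty = \|g_0 w \cdot f - g_0 \cdot f\|_\infty \leq \eps. \qedhere
\]
\end{proof}

A \emph{length function} on $G$ is a map $\ell \colon G \to [0,1]$ such that $\ell(1) = 0$, $\ell(g^{-1}) = \ell(g)$, and $\ell(gh) \leq \ell(g) + \ell(h)$. By the Birkhoff--Kakutani construction \cite[Theorem~8.2]{HR}, in any topological group, Hausdorff or not, each neighbourhood of $1$ contains a set $\{g : \ell(g) < 1\}$ with $\ell$ a continuous length function.

The next proposition is the heart of the proof.

\begin{prp}
\label{p:almost-open}
Suppose that $G$ is Roelcke precompact and that all Roelcke uniformly continuous functions on $G$ are WAP. If $U$ is a neighbourhood of $1$, then $\clos_\sigma U$ is a $\sigma$-neighbourhood of $1$.
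\end{prp}
\begin{proof}
Choose a continuous length function $\ell$ with $\{\ell < 1\} \sub U$, and put $B = \{\ell < 1/6\}$. Cover $G$ by finitely many sets $C_i = B t_i B$, and let
\[
V_0 = G \setminus \bigcup \{ \clos_\sigma C_i : 1 \notin \clos_\sigma C_i \}.
\]
This is a $\sigma$-open neighbourhood of $1$, and we will show that $V_0 \sub \clos_\sigma U$. So fix $g \in V_0$ and a $\sigma$-neighbourhood $V$ of $1$. We must check that $gV$ meets $U$.

Choose a $\sigma$-continuous length function $\lambda$ with $\{\lambda < 1\} \sub V$, and define
\[
f(x) = \inf \{ \ell(u) + \lambda(v) : uv = x \}.
\]
Then $0 \leq f \leq \ell$, and the subadditivity and symmetry of $\ell$ and $\lambda$ give
\begin{equation}
\label{eq:lipschitz}
|f(uxv) - f(x)| \leq \ell(u) + \lambda(v) \quad \text{for all } u, x, v \in G.
\end{equation}
Taking $u = 1$ shows that $f$ is $\sigma$-continuous. Since $\ell$ and $\lambda$ are both continuous for the original topology, \eqref{eq:lipschitz} also shows that $f$ is Roelcke uniformly continuous, and therefore WAP. Let $W$ be given by Lemma~\ref{l:uniform} for $\eps = 1/3$.

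Pick $i$ with $g \in C_i$. As $g \in V_0$, we have $1 \in \clos_\sigma C_i$, so there is some $w \in W \cap C_i$. Both $g$ and $w$ lie in $Bt_iB$, whence $g = awb$ with $\ell(a), \ell(b) < 1/3$. Using in turn \eqref{eq:lipschitz}, the choice of $W$, and $f \leq \ell$, we obtain
\[
f(g) \leq \ell(a) + f(wb) \leq \ell(a) + \tfrac13 + f(b) \leq \ell(a) + \tfrac13 + \ell(b) < 1.
\]
Hence $g = uv$ with $\ell(u) < 1$ and $\lambda(v) < 1$, and $u = gv^{-1}$ belongs to $U \cap gV$.
\end{proof}

\section{Almost open homomorphisms and minimality}
\label{sec:minimality}

A continuous homomorphism $\pi \colon G \to H$ is \emph{almost open} if $\cl{\pi(U)}$ is a neighbourhood of $1_H$ for every neighbourhood $U$ of $1_G$. By translation, $\cl{\pi(A)}$ is then a neighbourhood of $\pi(a)$ whenever $A$ is open and $a \in A$.

\begin{lem}
\label{l:open}
An almost open continuous homomorphism $\pi$ from a Polish group $G$ onto a Hausdorff topological group $H$ is open.
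\end{lem}
\begin{proof}
Fix a complete compatible metric on $G$. For open $A, B \sub G$, write $A \leadsto B$ if $\pi(A)$ meets $\cl{\pi(B)}$. Suppose that $A \leadsto B$, and take $a \in A$ with $\pi(a) \in \cl{\pi(B)}$. For any open $A' \ni a$, the set $\cl{\pi(A')}$ is a neighbourhood of $\pi(a)$ and so meets $\pi(B)$. Thus $B \leadsto A'$, where $A'$ can be taken of arbitrarily small diameter and with $\cl{A'} \sub A$.

It suffices to prove that $\cl{\pi(U)} \sub \pi(UU^{-1})$ for every open $U \ni 1_G$. Let $\pi(g) \in \cl{\pi(U)}$, and put $A_0 = gU$ and $A_1 = U$. Then $A_0 \leadsto A_1$, and the previous paragraph produces non-empty open sets
\[
A_0 \leadsto A_1 \leadsto A_2 \leadsto \cdots \quad \text{with} \quad \cl{A_{n+2}} \sub A_n, \quad \diam A_{n+2} \leq 2^{-n}.
\]
By completeness, the sets $A_{2n}$ shrink to a point $a \in gU$ and the sets $A_{2n+1}$ shrink to a point $b \in U$. If $\pi(a)$ and $\pi(b)$ had disjoint open neighbourhoods, these would contain $\pi(A_{2n})$ and $\pi(A_{2n+1})$, respectively, for large $n$, contradicting $A_{2n} \leadsto A_{2n+1}$. So $\pi(a) = \pi(b)$. Writing $a = gu$ with $u \in U$, we get $\pi(g) = \pi(bu^{-1}) \in \pi(UU^{-1})$.
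\end{proof}

Case (i) of Theorem~\ref{th:I:main} now follows.

\begin{thm}
\label{th:minimal}
A Roelcke precompact Polish group $G$ on which all Roelcke uniformly continuous functions are WAP is totally minimal.
\end{thm}
\begin{proof}
Let $\pi$ be a continuous homomorphism from $G$ onto a Hausdorff group $H$, and let $\sigma$ consist of the preimages of the open subsets of $H$. For a neighbourhood $U$ of $1_G$, Proposition~\ref{p:almost-open} gives a neighbourhood $V$ of $1_H$ with
\[
\pi^{-1}(V) \sub \clos_\sigma U = \pi^{-1}\bigl(\cl{\pi(U)}\bigr).
\]
As $\pi$ is onto, $V \sub \cl{\pi(U)}$. Thus $\pi$ is almost open, and by Lemma~\ref{l:open} it is open.
\end{proof}

\begin{rmk*}
The completeness of $G$ enters only in Lemma~\ref{l:open}, and it cannot be omitted. An infinite cyclic subgroup of the circle satisfies the hypotheses of Proposition~\ref{p:almost-open}, but $z \mapsto z^2$ maps it onto its image by a continuous bijection that is not open. Weak almost periodicity cannot be omitted either: $\Aut(\Q,<)$ is Roelcke precompact and Polish but not totally minimal \cite[Section~4]{BT}.
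\end{rmk*}

\section{Stable \texorpdfstring{$\aleph_0$}{aleph-0}-categorical structures}
\label{sec:model}

It remains to show that condition (ii) of Theorem~\ref{th:I:main} implies condition (i). The first half of this verification is due to Rosendal~\cite{Ro}. The second half is the translation between stability and weak almost periodicity from \cite[Section~5]{BT}, which we carry out with an explicit formula. Neither half is claimed as new.

We work in continuous logic \cite{BBHU,BU}, so a structure $\bM$ is based on a bounded complete metric space $(M,d)$. Classical structures carry the discrete metric, and $M^n$ carries the maximum metric. If $M$ is separable, then $G = \Aut(\bM)$ is a Polish group, and the symmetric sets
\[
U_{a,\delta} = \{g \in G : d(ga,a) < \delta\}, \qquad a \in M^n,\ n \geq 1,\ \delta > 0,
\]
form a basis at the identity. Stability, that is, the absence of the order property, says that every definable predicate $\varphi(x,y)$ satisfies
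\begin{equation}
\label{eq:stable}
\lim_i \lim_j \varphi(x_i,y_j) = \lim_j \lim_i \varphi(x_i,y_j)
\end{equation}
for all sequences of tuples for which both sides exist. We use two standard facts.

\begin{fct}[{The Ryll-Nardzewski theorem; see \cite[Theorem~12.10]{BBHU} and \cite[Section~1.3]{Ib}}]
\label{f:RN}
Let $\bM$ be $\aleph_0$-categorical and $G = \Aut(\bM)$. For every $n$, the pseudometric $\inf_{g \in G} d(x,gy)$ on $M^n$ is totally bounded, and every continuous $G$-invariant function $M^n \to \R$ is a definable predicate.
\end{fct}

\begin{fct}[{Grothendieck \cite[Th\'eor\`eme~6]{Gr}}]
\label{f:Gr}
A function $f \in C_b(G)$ is WAP if and only if $\lim_i \lim_j f(g_i^{-1}h_j) = \lim_j \lim_i f(g_i^{-1}h_j)$ for all sequences $(g_i)$, $(h_j)$ in $G$ for which both sides exist.
\end{fct}

\begin{prp}
\label{p:stable}
If $\bM$ is stable and $\aleph_0$-categorical, then $G = \Aut(\bM)$ is Roelcke precompact and all Roelcke uniformly continuous functions on $G$ are WAP.
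\end{prp}
\begin{proof}
Let $U = U_{a,\delta}$. Apply the total boundedness in Fact~\ref{f:RN} to the set $\{(a,ga) : g \in G\}$. This gives a finite $F \sub G$ such that for each $g \in G$ there are $t \in F$ and $h \in G$ with $d(a,ha) < \delta$ and $d(ga,hta) < \delta$. Then $h \in U$ and $(ht)^{-1}g \in U$, so $g \in UtU$. Thus $G$ is Roelcke precompact.

Now let $f$ be Roelcke uniformly continuous. By Roelcke precompactness it is bounded, and we may assume that $0 \leq f \leq 1$. Given $\eps > 0$, choose $U = U_{a,\delta}$ such that $|f(uku') - f(k)| \leq \eps$ for all $k \in G$ and $u, u' \in U$, and define
\[
\varphi(x,y) = \inf_{g,h \in G} \Bigl( f(g^{-1}h) + \frac{d(x,ga) + d(y,ha)}{\delta} \Bigr).
\]
This function is Lipschitz and $G$-invariant, so it is a definable predicate. We claim that
\[
f(k) - \eps \leq \varphi(a,ka) \leq f(k) \quad \text{for all } k \in G.
\]
For the upper bound, take $g = 1$ and $h = k$. For the lower bound, note that the expression under the infimum is at least $1$ unless $g \in U$ and $k^{-1}h \in U$. In that case $g^{-1}h \in UkU$, and so $f(g^{-1}h) \geq f(k) - \eps$.

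By invariance, $|f(g^{-1}h) - \varphi(ga,ha)| \leq \eps$ for all $g, h \in G$. Suppose that both iterated limits of $f(g_i^{-1}h_j)$ exist. After passing to subsequences, so do those of $\varphi(g_ia,h_ja)$, and the latter are equal by \eqref{eq:stable}. The former therefore differ by at most $2\eps$. As $\eps$ is arbitrary, $f$ is WAP by Fact~\ref{f:Gr}.
\end{proof}

Together with Theorem~\ref{th:minimal}, this proves Theorem~\ref{th:I:main}.

\end{document}
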